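# A short proof of the classification of modules for $\mathbb Z_{2k}$-code vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada and Yamauchi classified the irreducible twisted modules of the vertex operator algebra $U_D$ attached to a $\mathbb Z_{2k}$-code $D$, and realized them in a lattice module. We give a short proof that uses no parafermions, Virasoro branching rules, tensor categories or general theory of simple current extensions. On any twisted module, the lattice vertex operators in $U_D$ yield constant operators which implement spectral flow and multiply by the lattice cocycle. The classification then follows from Maschke's argument and Frobenius reciprocity. The same proof classifies the modules when $U_D$ is a superalgebra.

## 1. The theorem

### The algebra $U$

Fix $k\ge2$ and put $n=k-1$. Write $Q^\circ$ for the dual of a lattice $Q$. Let

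$$N=\bigoplus_{j=1}^n\mathbb Z\beta_j,\quad \langle\beta_i,\beta_j\rangle=2\delta_{ij}+2,\qquad\quad A=\bigoplus_{j=1}^n\mathbb Za_j,\quad\langle a_i,a_j\rangle=2\delta_{ij}.$$

Thus $N\cong\sqrt2A_{k-1}$. Put $d=\sum\beta_j$ and $\lambda=-d/2k$. Then $\langle\lambda,\beta_j\rangle=-1$, $\langle\lambda,\lambda\rangle=n/2k$, and $\lambda$ has order $2k$ in $N^\circ/N$.

Let $L(n,i)$, $0\le i\le n$, be the integrable highest weight $\widehat{\mathfrak{sl}}_2$-modules of level $n$. The vectors $J^\pm=\sum e^{\pm a_j}$ and $H=\sum a_j(-1)\mathbf 1$ generate $L(n,0)$ in $V_A=L(1,0)^{\otimes n}$.

Let $S\subset V_A$ be generated by the $n-1$ Goddard–Kent–Olive Virasoro vectors. We use only that $S$ commutes with $L(n,0)$ and has conformal vector $\omega_A-\omega_{\mathrm{Sugawara}}$. Since $S$ commutes with $H$, it lies in $V_{N'}$, where $N'$ is spanned by the $a_i-a_j$. Identify $N'$ with $N\cap\lambda^\perp$ by $a_i-a_j=\beta_i-\beta_j$.

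Let $U$ be the commutant of $S$ in $V_N$. For $0\le i\le n$ and $l\in\mathbb Z$, put

$$\mu_{i,l}=\tfrac12(\beta_1+\dots+\beta_i)+l\lambda,\qquad U^{i,l}=U\cdot e^{\mu_{i,l}}\subset V_{N^\circ}.$$

These are the algebra $U^0$ and the modules $U^{i,l}$ of [YY]. In the notation there, $\beta_j=\alpha_j-\alpha_k$, and $U^{i,l}$ contains $e^{\mu_{i,l}}\otimes e^{l\gamma_k/2k}$.

### The algebra $U_D$

Let $\Lambda=(\mathbb Z\lambda)^\ell$, and let $x\mapsto\bar x\in\mathbb Z_{2k}^\ell$ be reduction modulo $2k$. For a subgroup $D\subset\mathbb Z_{2k}^\ell$, put

$$\Lambda_D=\{x\in\Lambda:\bar x\in D\},\qquad\Gamma_D=N^\ell+\Lambda_D.$$

Assume that $\Gamma_D$ is integral. It is either even (**Case A**) or odd (**Case B**). Let $D^0$ be the subgroup of $D$ corresponding to its even sublattice.

Let $U_D$ be the commutant of $S^{\otimes\ell}$ in $V_{\Gamma_D}$. It is graded by $\Gamma_D/N^\ell=D$:

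$$U_D=\bigoplus_{\xi\in D}U_\xi,\qquad U_0=U^{\otimes\ell}.$$

As for any coset, its conformal vector is $\omega_{\Gamma_D}-\omega_{S^{\otimes\ell}}$, and its operators $L_m$, $m\ge-1$, are restrictions of those of $V_{\Gamma_D}$.

"Module" means weak module. An algebra is *regular* if every module is a direct sum of irreducible ordinary modules. A character $\chi$ of $D$ is an automorphism of $U_D$, and "twisted" means $\chi$-twisted for some $\chi$, possibly trivial. On a $\chi$-twisted module, the powers $z^\theta$ in $Y(v,z)$, $v\in U_\xi$, satisfy $e^{2\pi\sqrt{-1}\,\theta}=\chi(\xi)$. In Case B, modules need not be $\mathbb Z_2$-graded; see the final remark.

For $X=\bigotimes_{r=1}^\ell U^{i_r,l_r}$, put $\mu_X=(\mu_{i_r,l_r})_r$ and

$$X[\xi]=\bigotimes_rU^{i_r,l_r+\xi_r},\qquad D_X=\{\xi\in D:X[\xi]\cong X\}.$$

For $\xi=\bar x\in D$, put

$$\chi_X(\xi)=e^{2\pi\sqrt{-1}\langle x,\mu_X\rangle}=\exp\Big(\frac{2\pi\sqrt{-1}}{2k}\sum_r\xi_r(nl_r-ki_r)\Big).$$

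Part (1) below shows that $D_X=0$ for even $k$, and that $D_X\subset\{0,k\}^\ell$ is a binary code for odd $k$. Define $R_X\subset D_X$ as follows.

- If $k\not\equiv3\pmod4$, then $R_X=D_X$.
- If $k\equiv3\pmod4$, then $R_X$ is the radical of the binary form $\xi\cdot\eta+\mathrm{wt}(\xi)\,\mathrm{wt}(\eta)$ on $D_X$. In Case A all these Hamming weights are even, so $R_X=D_X\cap D_X^\perp$.

Finally, put $m_X=[D_X:R_X]^{1/2}$.

**Theorem.**

1. *$U$ is regular. Its irreducible modules are the $U^{i,l}$, $0\le i\le n$, $l\in\mathbb Z_{2k}$. The only isomorphisms among them are $U^{i,l}\cong U^{n-i,l+k}$. The algebra $U_0$ is regular, and its irreducible modules are the modules $X$ above.*

2. *Up to isomorphism there is a unique $D$-graded twisted $U_D$-module $I(X)$ with degree zero part $X$. It is $\chi_X$-twisted, and its degree $\xi$ part is $X[\xi]\cong U_\xi\boxtimes_{U_0}X$. Thus $I(X)=U_D\boxtimes_{U_0}X$.*

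3. *There are inequivalent irreducible $\chi_X$-twisted modules $M_X^j$ such that*
$$I(X)\cong\bigoplus_{j=1}^{|R_X|}(M_X^j)^{\oplus m_X},\qquad M_X^j\big|_{U_0}\cong\bigoplus_{\xi\in D/D_X}X[\xi]^{\oplus m_X}.$$
*Every $\chi$-twisted module is a direct sum of modules $M_X^j$ with $\chi_X=\chi$. The number of irreducible $\chi$-twisted modules is $\sum|R_X|$, summed over the nonempty set of $D$-orbits of such $X$.*

4. *Every irreducible $\chi$-twisted module embeds in $V_{(N^\circ)^\ell}$. It embeds in $V_{(\Gamma_D)^\circ}$ if $\chi=1$, and in $V_{(\Gamma_{D^0})^\circ}$ if $\chi$ is trivial on $D^0$.*

5. *In Case A, $U_D$ is a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT type, with central charge $3\ell(k-1)/(k+1)$. In Case B, it is a simple vertex operator superalgebra with even part $U_{D^0}$, and its odd part has weights in $\frac12+\mathbb Z$.*

### Earlier work and what is new

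The theorem is due to Yamada and Yamauchi [YY, Theorems 3.6, 5.7, 6.4, 6.6–6.8], except that in Case B they prove the embedding and not the explicit classification. Their proof is the only one I know. It uses:

- the representation theory of parafermion algebras, and Virasoro branching rules;
- the braided induction functor of [CKM], to obtain fusion rules;
- the general theory of simple current extensions [La, Y];
- a determination, in two cases, of a 2-cocycle on $D_X$ [AYY].

The recent general treatments [LY, SY] also work with tensor categories and projective representations of stabilizers.

What is new here is a proof that needs none of these four inputs, together with the explicit statement (3) in Case B. The main simplification is that the cocycle on $D_X$ is read off from the lattice cocycle in one line, equation (8), for all $k$ and in both cases.

Several ideas are borrowed. The change of basis in Section 3 is Adamović's [A]. He used it to prove regularity and count modules for an algebra given by two generators; we apply it directly to the commutant and track the lattice vectors. Removing the Heisenberg factors from a vertex operator is the $Z$-operator method of Lepowsky and Wilson, used for lattice modules in [D, BK]. Simple currents and extensions were constructed by spectral flow in [Li2, DLM1]. We prove everything we need from these methods.

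The general fusion rules of $U$ and the top-level computation in the appendix of [YY] are neither used nor reproved.

## 2. Standard facts

Besides the Jacobi identity and the basic properties of Heisenberg and lattice vertex operators, we use the following.

**(F1)** [DLM2] Every $L(n,0)$-module is a direct sum of modules $L(n,i)$. For a nondegenerate even lattice $Q$, every $V_Q$-module is a direct sum of the inequivalent irreducible modules $V_{Q+\mu}$, $\mu\in Q^\circ/Q$. This includes negative definite lattices of rank one; see also [A, §2].

**(F2)** (Schur's lemma.) Let $V,V'$ be vertex algebras of countable dimension, and suppose all $V'$-modules are completely reducible. Then every $V\otimes V'$-module $M$ equals $\bigoplus_W\mathrm{Hom}_{V'}(W,M)\otimes W$, summed over the irreducible $V'$-modules $W$. For a $V$-module $P$, the submodules of $P\otimes W$ are the $P'\otimes W$ with $P'\subset P$ a submodule.

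**(F3)** [FLM, DL] In the vertex superalgebra of an integral lattice $\Gamma$,

$$Y(e^x,t)e^y=\varepsilon(x,y)\,t^{\langle x,y\rangle}\big(e^{x+y}+O(t)\big),\qquad\frac{\varepsilon(x,y)}{\varepsilon(y,x)}=(-1)^{\langle x,y\rangle+\langle x,x\rangle\langle y,y\rangle}.$$

For $\mu\in\mathbb Q\Gamma$, the usual vertex operators make $V_{\Gamma+\mu}$ an $e^{2\pi\sqrt{-1}\mu(0)}$-twisted module. If all inner products in $\Gamma$ are even, we may take $\varepsilon=1$; we do so for $N$, $A$ and the lattice of Section 3.

**(F4)** [DoLM, BK] On a twisted module, for homogeneous $a,b$ and all large $K$,

$$t^KY(Y(a,t)b,w)=\big[(z-w)^KY(a,z)Y(b,w)\big]_{z=w+t}.$$

This follows on multiplying the twisted Jacobi identity by $t^K$, also for superalgebras.

**(F5)** A regular vertex operator algebra is rational and $C_2$-cofinite [DLM2, Li3]. A simple vertex operator algebra of CFT type is self-dual if $L_1$ kills its weight one space [Li1].

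## 3. The modules of $U$

**Lemma 1.** *The commutant of $S$ in $V_A$ is $L(n,0)$.*

*Proof.* The commutant contains $L(n,0)$, so it is a sum of modules $L(n,i)$. On it, $L_0$ equals the Sugawara operator. The highest weight vector of a summand therefore has weight

$$\frac{i(i+2)}{4(n+2)}\le\frac i4.$$

But a vector of $V_A$ with $H(0)$-eigenvalue $i$ has weight at least $i/2$, because $\sum x_j^2\ge\sum x_j$ for integers $x_j$. Hence $i=0$, and the vector is a multiple of $\mathbf 1$. ∎

**Proof of (1).** Adjoin to $N$ an orthogonal vector $\rho$ of norm $-2$. Put

$$a_j=\beta_j+\rho,\qquad\sigma=d+k\rho.$$

Then $\langle a_i,a_j\rangle=2\delta_{ij}$, $\langle a_j,\sigma\rangle=0$, $\langle\sigma,\sigma\rangle=-2k$ and $\rho=\sigma-\sum a_j$. So

$$N\oplus\mathbb Z\rho=A\oplus\mathbb Z\sigma,$$

compatibly with our identification of $N'$. Take the commutant of $S$ in the vertex algebra of this lattice. Lemma 1 gives

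$$B:=U\otimes V_{\mathbb Z\rho}=L(n,0)\otimes V_{\mathbb Z\sigma}.$$

Put $b_i=\frac12(a_1+\dots+a_i)$. Then $e^{b_i}$ is a highest weight vector generating $L(n,i)$. The vector $e^{-b_i}=J^-(0)^ie^{b_i}/i!$ generates the same module. We have

$$\mu_{i,l}+\tfrac{i-l}2\rho=b_i-\tfrac l{2k}\sigma.\tag{1}$$

The $B$-module generated by the exponential of this vector is therefore

$$U^{i,l}\otimes V_{\mathbb Z\rho+(i-l)\rho/2}=L(n,i)\otimes V_{\mathbb Z\sigma-l\sigma/2k}.\tag{2}$$

By (F1) and (F2), every $B$-module is completely reducible, and the right side runs exactly once through the irreducible ones as $0\le i\le n$ and $l\in\mathbb Z_{2k}$. Hence $U^{i,l}$ is irreducible and depends only on $l$ modulo $2k$. Also, distinct labels with the same parity of $i-l$ give inequivalent modules.

For any $U$-module $M$, the $B$-module $M\otimes V_{\mathbb Z\rho}$ is a direct sum of modules (2). By (F2), $M$ is a direct sum of modules $U^{i,l}$.

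Now add $\rho/2=\sigma/2-b_n$ to both sides of (1). Since $e^{b_i-b_n}$ generates a copy of $L(n,n-i)$, we obtain

$$U^{i,l}\otimes V_{\mathbb Z\rho+(i-l+1)\rho/2}\cong L(n,n-i)\otimes V_{\mathbb Z\sigma-(l+k)\sigma/2k}.$$

Comparison with (2) gives $U^{i,l}\cong U^{n-i,l+k}$. This involution of the labels changes the parity of $i-l$, so there are no other isomorphisms.

The operators $L_0$ of $V_N$ and of $U$ both preserve $U^{i,l}$. Their difference commutes with $U$, so it is a scalar there. Thus $U^{i,l}$ is an ordinary module. The assertions about $U_0$ follow from (F2). ∎

## 4. Shifts

Let $\mathfrak h=\mathbb C\Lambda$. Since $\lambda\perp N'$, it lies in the weight one space of $U_0$. By part (1), its zero modes act semisimply on every $U_0$-module. For $x\in\Lambda$, the eigenvalues of $x(0)$ on $U_0$ are integers.

Call $u\in U_0$ *primary* if $h(m)u=0$ for all $h\in\mathfrak h$ and $m>0$. As $U_0$ is a sum of Fock spaces, it is generated by $\mathfrak h$ and the primary vectors.

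**Definition.** Let $x\in\Lambda$. A linear map $f$ between $U_0$-modules is an *$x$-shift* if

$$[h(m),f]=\delta_{m,0}\langle h,x\rangle f,\qquad Y(u,w)f=(-w)^pf\,Y(u,w)\tag{3}$$

for all $h\in\mathfrak h$, $m\in\mathbb Z$, and all primary $u$ with $x(0)u=pu$.

The following properties are immediate.

- The $0$-shifts are the $U_0$-linear maps.
- An $x$-shift composed with a $y$-shift is an $(x+y)$-shift. The inverse of a bijective $x$-shift is a $(-x)$-shift.
- Shifts send submodules to submodules.
- A tensor product of $x_r$-shifts of $U$-modules is an $(x_1,\dots,x_\ell)$-shift.

**Lemma 2.** *For $x\in\Lambda$ there is a bijective $x$-shift $\tau_x:X\to X[\bar x]$. For $x\in\Lambda_D$, the $U_0$-module $U_{\bar x}$ is generated by $e^x$.*

*Proof.* On $V_{N^\circ}=M(1)\otimes\mathbb C[N^\circ]$, define

$$\tau(v\otimes e^\mu)=e^{\pi\sqrt{-1}\langle\lambda,\mu\rangle}\,v\otimes e^{\mu+\lambda}.$$

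For $h\in\mathbb CN$ and $\beta\in N$,

$$[h(m),\tau]=\delta_{m,0}\langle h,\lambda\rangle\tau,\qquad Y(e^\beta,w)\tau=(-w)^{\langle\lambda,\beta\rangle}\tau\,Y(e^\beta,w).$$

A primary vector is a combination of vectors $h_1(-m_1)\cdots h_s(-m_s)e^\beta$ with all $h_j\perp\lambda$. Hence $\tau$ is a $\lambda$-shift. By irreducibility it maps $U^{i,l}$ onto $U^{i,l+1}$.

Since $\tau$ commutes with $V_{N'}\supset S$, the commutant of $S$ in $V_{N+l\lambda}$ is $\tau^lU=U\cdot e^{l\lambda}$. Taking tensor products proves both assertions. ∎

For $x\in\Lambda$, put

$$E_x^-(z)=\exp\Big(\sum_{m>0}\frac{x(-m)}mz^m\Big),\qquad E_x^+(z)=\exp\Big(-\sum_{m>0}\frac{x(m)}mz^{-m}\Big)z^{x(0)}.$$

Both are invertible, and $E_x^+(z)^{\pm1}v$ is a finite sum for each vector $v$ of a $U_0$-module.

**Lemma 3.** *Let $x\in\Lambda_D$, and let $\mathcal Y$ be an intertwining operator of type $\binom{W}{U_{\bar x}\ M}$ for $U_0$. Then*

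$$\mathcal Y(e^x,z)=E_x^-(z)\,s_x\,E_x^+(z)\tag{4}$$

*for a unique linear map $s_x:M\to W$. This map is an $x$-shift, and it determines $\mathcal Y$.*

*Proof.* Since $L_{-1}e^x=x(-1)e^x$,

$$\partial_z\mathcal Y(e^x,z)=\sum_{m<0}x(m)z^{-m-1}\,\mathcal Y(e^x,z)+\mathcal Y(e^x,z)\sum_{m\ge0}x(m)z^{-m-1}.$$

So $E_x^-(z)^{-1}\mathcal Y(e^x,z)E_x^+(z)^{-1}$ has zero derivative. This gives (4).

We have $[h(m),\mathcal Y(e^x,z)]=\langle h,x\rangle z^m\mathcal Y(e^x,z)$. The factor $E_x^-$ accounts for this commutator when $m>0$, and $E_x^+$ does when $m<0$. The first relation in (3) follows.

Let $u$ be primary with $x(0)u=pu$. Then $[x(m),Y(u,w)]=pw^mY(u,w)$, and hence

$$\begin{aligned}\mathcal Y(e^x,z)Y(u,w)&=(z-w)^p\,E_x^-(z)\,s_xY(u,w)\,E_x^+(z),\\Y(u,w)\mathcal Y(e^x,z)&=(1-z/w)^p\,E_x^-(z)\,Y(u,w)s_x\,E_x^+(z).\end{aligned}$$

By locality, these agree after multiplication by $(z-w)^K$ for large $K$. Cancelling $E_x^\pm(z)$ gives

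$$(z-w)^{K+p}\big(s_xY(u,w)-(-w)^{-p}Y(u,w)s_x\big)=0.$$

The coefficient of $z^{K+p}$ is the second relation in (3).

Finally, $e^x$ generates $U_{\bar x}$. So the iterate formula expresses all of $\mathcal Y$ through $\mathcal Y(e^x,z)$ and the action of $U_0$. ∎

On a twisted $U_D$-module $M$, the vertex operators of $U_{\bar x}$ form an intertwining operator for $U_0$. Lemma 3 therefore gives an $x$-shift $s_x:M\to M$ for each $x\in\Lambda_D$.

**Lemma 4.**

(a) *On every twisted $U_D$-module, the $s_x$ are invertible and*

$$s_xs_y=\varepsilon(x,y)\,s_{x+y}.\tag{5}$$

(b) *A $U_0$-linear map of twisted modules is $U_D$-linear if and only if it commutes with all $s_x$. A $U_0$-submodule is a $U_D$-submodule if and only if it is stable under all $s_x$.*

(c) *If $\bar x=0$, then $s_x$ is defined on every $U_0$-module and commutes with all $U_0$-linear maps.*

*Proof.* By (4) and the first relation in (3),

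$$Y(e^x,z)Y(e^y,w)=(z-w)^{\langle x,y\rangle}E_x^-(z)E_y^-(w)\,s_xs_y\,E_x^+(z)E_y^+(w).$$

Insert this in (F4) and compare the coefficients of $t^{K+\langle x,y\rangle}$, using (F3). The result is

$$\varepsilon(x,y)\,Y(e^{x+y},w)=E_{x+y}^-(w)\,s_xs_y\,E_{x+y}^+(w),$$

which is (5). Invertibility follows because $s_0=1$.

Part (b) follows from (4) and the iterate formula, as in Lemma 3. Part (c) holds because $e^x\in U_0$ when $\bar x=0$. ∎

By (4), $Y(e^x,z)$ is nonzero on any copy of $X$ in $M$, with exponents in $\langle x,\mu_X\rangle+\mathbb Z$. Hence

$$\text{a $\chi$-twisted module containing $X$ has $\chi=\chi_X$.}\tag{6}$$

## 5. Proof of parts (2)–(5)

We use one observation twice. If $f$ is $U_0$-linear, then $s_xfs_x^{-1}$ is a $0$-shift, so it is $U_0$-linear. By Lemma 4(a) and (c), it depends only on $\bar x$.

**Step 1. Complete reducibility.** Let $M'$ be a submodule of a twisted module $M$. By part (1) there is a $U_0$-linear projection $\pi$ onto $M'$. The average

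$$\frac1{|D|}\sum_{\bar x\in D}s_x\pi s_x^{-1}$$

is a projection onto $M'$ that commutes with every $s_y$. It is $U_D$-linear by Lemma 4(b). So every twisted module is completely reducible.

**Step 2. The induced module.** The twisted module

$$V_{\Gamma_D+\mu_X}=\bigoplus_{\bar x\in D}V_{N^\ell+x+\mu_X}$$

is $D$-graded and contains $X$ in degree zero. By Lemma 4, $\sum_xs_xX$ is a graded $U_D$-submodule with degree zero part $X$. This proves that $I(X)$ exists.

Let $I$ be any $D$-graded twisted module with $I_0=X$. It is $\chi_X$-twisted by (6). The operator $s_x$ is invertible and has degree $\bar x$, so $I_{\bar x}=s_xX$. The map $s_x\tau_x^{-1}$ is an isomorphism $X[\bar x]\to I_{\bar x}$.

Let $M$ be a twisted module and $f:X\to M$ a $U_0$-linear map. A $U_D$-linear extension of $f$ to $I$ must equal $s_xfs_x^{-1}$ on $I_{\bar x}$. Conversely, this formula defines a $U_0$-linear map, which commutes with all $s_y$ by (5). Thus restriction is a bijection

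$$\mathrm{Hom}_{U_D}(I,M)\cong\mathrm{Hom}_{U_0}(X,M).\tag{7}$$

In particular, $I$ is unique up to isomorphism.

By Lemma 3, the intertwining operators of type $\binom{W}{U_{\bar x}\ X}$ embed in the space of $x$-shifts $X\to W$. That space is $\mathrm{Hom}_{U_0}(X[\bar x],W)\,\tau_x$. For $W=X[\bar x]$, the action on $I$ supplies a nonzero intertwining operator. Hence $U_{\bar x}\boxtimes X\cong X[\bar x]$. This proves part (2).

**Step 3. The endomorphism algebra.** Let $\mathcal E=\mathrm{End}_{U_D}(I)$. By (7),

$$\mathcal E\cong\bigoplus_{\xi\in D_X}\mathrm{Hom}_{U_0}(X,I_\xi),$$

and each summand is one-dimensional.

Put $p_r=k$ if $2i_r=n$, and $p_r=2k$ otherwise. By part (1), $X[\bar x]\cong X$ exactly when $x$ lies in $P=\bigoplus_r\mathbb Zp_r\lambda$. By Lemma 2, the $r$-th tensor factor of $X$ has a bijective $p_r\lambda$-shift to itself. Choose one for each $r$. These maps act on different factors, so they commute. Their products give $x$-shifts $\phi_x:X\to X$ with

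$$\phi_x\phi_y=\phi_{x+y}\qquad(x,y\in P).$$

For $\bar x\in D_X$, let $T_x\in\mathcal E$ extend the isomorphism $s_x\phi_x^{-1}:X\to I_{\bar x}$. It spans the summand indexed by $\bar x$. Since $T_x$ commutes with $s_y$, we have on $X$

$$T_xT_y=T_xs_y\phi_y^{-1}=s_ys_x\,\phi_x^{-1}\phi_y^{-1}=\varepsilon(y,x)\,T_{x+y}.\tag{8}$$

By (7), $T_xT_y=\varepsilon(y,x)T_{x+y}$ on all of $I$. So $\mathcal E$ is a twisted group algebra of $D_X$, with

$$T_xT_y=(-1)^{\langle x,y\rangle+\langle x,x\rangle\langle y,y\rangle}\,T_yT_x.$$

If $k$ is even, then $D_X=0$. If $k$ is odd, write $x=(kx_r'\lambda)_r$ and $y=(ky_r'\lambda)_r$ with $x',y'\in\mathbb Z^\ell$. Then

$$\langle x,y\rangle=\frac{k(k-1)}2\,x'\cdot y',$$

and $k(k-1)/2$ is odd exactly when $k\equiv3\pmod4$. In every case, the centre of $\mathcal E$ is spanned by the $T_x$ with $\bar x\in R_X$.

By Step 1, $\mathcal E$ is semisimple, so it is a product of $|R_X|$ matrix algebras. The characters of $D_X$ act on $\mathcal E$ by automorphisms and fix only the scalars. They therefore permute the matrix factors transitively. Counting dimensions gives

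$$\mathcal E\cong\mathrm{Mat}_{m_X}(\mathbb C)^{|R_X|}.$$

**Step 4. Classification.** This description of $\mathcal E$ is equivalent to the decomposition of $I(X)$ in part (3). By (7), $X$ has multiplicity $\dim\mathrm{Hom}_{U_D}(I,M_X^j)=m_X$ in $M_X^j$. The bijection $f\mapsto s_xf\tau_x^{-1}$ shows that each $X[\bar x]$, $\bar x\in D$, has the same multiplicity. No other irreducible $U_0$-module occurs in $I$.

Any irreducible $\chi$-twisted module contains some $X$. By (6) and (7), $\chi=\chi_X$ and the module is one of the $M_X^j$. Thus each $D$-orbit contributes exactly $|R_X|$ modules, and different orbits contribute different modules.

Every character of $D$ has the form $\xi\mapsto\exp\big(2\pi\sqrt{-1}\sum\xi_rq_r/2k\big)$. It equals $\chi_X$ when $l_r=-q_r$ and $i_r\in\{0,1\}$ has the parity of $l_r$. This proves part (3).

**Step 5. Realization.** By Step 2,

$$M_X^j\subset I(X)\subset V_{\Gamma_D+\mu_X}.$$

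If $\chi_X$ is trivial on a subgroup $C\subset D$, then $\Gamma_D+\mu_X\subset(\Gamma_C)^\circ$. Taking $C=0$, $D$ and $D^0$ proves part (4).

**Step 6. The algebra itself.** We have $U_D=I(U_0)$, and $D_{U_0}=0$ because $n\ne0$. So $U_D$ is irreducible over itself, hence simple.

The weights of $U_{\bar x}$ lie in $\langle x,x\rangle/2+\mathbb Z$, which gives the assertions in Case B. Since $S$ has central charge $n-3n/(n+2)$, the central charge of $U_D$ is $3n\ell/(n+2)$.

In Case A, $U_D$ inherits from $V_{\Gamma_D}$ both CFT type and the vanishing of $L_1$ in weight one. It is regular by part (3). Now (F5) gives part (5). ∎

**Remark.** In Case B, part (4) also holds for modules that are irreducible in the $\mathbb Z_2$-graded sense. Such a module contains a homogeneous copy of some $X$. By (7) it is a graded quotient of $I(X)$, graded by $D/D^0$, up to a change of parity. Averaging an even projection gives an even projection, so it is a graded summand of $I(X)$.
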